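# Maximum transmission of perfectly antibunched photons through waveguide-coupled lossy Kerr cavities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which pairs of transmission $T$ and equal-time correlation $\eta$ can occur in two-photon transport through a passive network of cavities with Kerr nonlinearity $U$ and intrinsic dissipation $\kappa$. The answer changes abruptly at $U=\kappa/2$. For $U\le\kappa/2$, a pair occurs if and only if $T|1-\sqrt{\eta}|<2(U/\kappa)(1-T)$, so perfect antibunching is limited to $T<2U/(\kappa+2U)$. For $U>\kappa/2$, every pair with $0<T<1$ occurs. These statements are nonperturbative and cover any number of cavities. With lossless linear filters, an arbitrarily weak nonlinearity can also suppress coincidences over an arbitrarily long delay window $|\tau|\le\tau_0$. We find the optimal transmission for every $\tau_0$ up to a factor $1+O(U/\kappa)$. For long windows it is about $1.85\,U/(\kappa^2\tau_0)$.

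## I. Introduction

Conventional photon blockade needs a cavity whose nonlinearity is large compared with its linewidth [1]. Liew and Savona found that coupled cavities can produce antibunching with a far weaker nonlinearity [2], and Bamba *et al.* traced the effect to interference between excitation paths [3].

A similar cancellation occurs in a waveguide, where the outgoing two-photon state is the sum of a plane wave and a bound state [4,5]. Xu and Li used it for a lossy Kerr cavity side-coupled to a waveguide [6]. For $u=U/\kappa\ll1$ they obtained a correlation of order $u^2$ at the waveguide coupling $\Gamma=\kappa/u$. Their formulas give a transmission of only $T\simeq2u^2$ at this point, and a dip of width about $u/\kappa$. Wang and Fang developed the same interference for $\chi^{(2)}$ cavities [7], and it has been observed near critical coupling [8]. The Kerr analogue of that arrangement has $T\simeq u$.

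Recently, Wang, Zheng, Liew and Chong widened the antibunching window to about eight cavity lifetimes with four weakly nonlinear cavities [9]. They also predicted giant bunching at low intensity [10]. Oscillation-free blockade has been proposed for a Kerr dimer [11], and the conflict between purity and brightness is under active study [12,13]. These works analyze particular devices. To our knowledge, the best performance that given values of $U$ and $\kappa$ allow has not been determined.

Here we solve this problem for two-photon transport. Over all passive networks, the supremum of the transmission at perfect antibunching is

$$
T_{\max}=\begin{cases}\dfrac{2U}{\kappa+2U}, & U\le\kappa/2,\\[2mm] 1, & U>\kappa/2.\end{cases}\tag{1}
$$

For small $u$ this exceeds the transmission of Ref. [6] by a factor $1/u$ and that of the critically coupled cavity by a factor of two. Above the threshold, a finite nonlinearity gives perfect antibunching with arbitrarily little loss, although each cavity is lossy. We also find how much transmission must be given up to make the antibunching last.

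Section II defines the model. Sections III and IV treat the two sides of the threshold, Sec. V treats the duration of the antibunching, and Sec. VI concludes. The longer derivations are in the appendices.

## II. Physical model

We consider finitely many cavity modes $a_j$ and one-way waveguide channels $c_n(x)$. A two-way waveguide counts as two channels. Both incident photons have the same frequency. In the frame rotating at that frequency, with $\hbar$ and the group velocity equal to one,

$$
\begin{aligned}
H={}&-i\sum_n\int dx\,c_n^\dagger\partial_xc_n+\sum_{n,j}\left[iC_{nj}c_n^\dagger(0)a_j+\mathrm{H.c.}\right]\\
&+\sum_{j,k}\left(\Omega-\tfrac i2K\right)_{jk}a_j^\dagger a_k+\sum_jU_ja_j^\dagger a_j^\dagger a_ja_j .
\end{aligned}\tag{2}
$$

The coupling matrix $C$ and the Hermitian matrix $\Omega$ are arbitrary, and $K=\mathrm{diag}(\kappa_j)$. We fix $U,\kappa>0$ and put $u=U/\kappa$. Each mode is either

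- a *Kerr mode*, with $0<|U_j|\le U$ and $\kappa_j\ge\kappa$, or
- a *linear mode*, with $U_j=0$ and $\kappa_j\ge0$.

The photons enter in a superposition of channels given by a unit vector $v$, and they are detected in channel 1. Beam splitters, phase shifters, circulators and cascade connections can all be absorbed into $\Omega$, $C$ and $v$ [14].

A photon inside the network evolves with the matrix

$$
A=-i\Omega-\tfrac12C^\dagger C-\tfrac12K .
$$

An undamped eigenmode is decoupled from the channels and from every Kerr mode, so we discard it and take $A$ to be stable. The stationary cavity amplitudes and the transmission are

$$
\alpha=A^{-1}C^\dagger v,\qquad t=(v+C\alpha)_1,\qquad T=|t|^2 .
$$

A photon released in mode $k$ has, after a time $\theta$, the amplitude $G_{jk}(\theta)=(e^{A\theta})_{jk}$ in mode $j$. Its amplitude for emission into the detected channel is $h_k(\theta)=(Ce^{A\theta})_{1k}$. We write

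$$
p_k=\int_0^\infty|h_k|^2d\theta,\qquad P_{jk}=\int_0^\infty|G_{jk}|^2d\theta .
$$

The identity $A+A^\dagger=-C^\dagger C-K$ gives $\|v+C\alpha\|^2+\alpha^\dagger K\alpha=1$. It also gives the rate at which the norm of a released photon decays. Therefore

$$
\sum_j\kappa_j|\alpha_j|^2\le1-T,\qquad p_k+\sum_j\kappa_jP_{jk}\le1 .\tag{3}
$$

The exact amplitude for detecting two photons with delay $\tau$ is (Appendix A)

$$
\psi(\tau)=t^2+b(\tau),\qquad b(\tau)=\sum_ks_k\int_0^\infty h_k(\theta)h_k(\theta+|\tau|)\,d\theta ,\tag{4}
$$

where the coefficients solve

$$
s_j=-2iU_j\Big(\alpha_j^2+\sum_kZ_{jk}s_k\Big),\qquad Z_{jk}=\int_0^\infty G_{jk}^2\,d\theta .\tag{5}
$$

The two terms of $\psi$ are the plane wave and the bound state. As in Ref. [6], we measure correlations by

$$
\eta(\tau)=|\psi(\tau)/t^2|^2 ,
$$

which equals $g^{(2)}(\tau)$ for a coherent input in the weak-drive limit. For one side-coupled cavity with detuning $\Delta$, Eqs. (4) and (5) give

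$$
\frac{\psi(0)}{t^2}=1+\frac{U\,(\Gamma/2)^2}{[\Delta+U-i(\kappa+\Gamma)/2]\,(\Delta-i\kappa/2)^2},
$$

in agreement with Ref. [6]. An attenuator at the input lowers $T$ without changing $\eta$.

## III. Strongly nonlinear regime

In this paper "strong" means only $U>\kappa/2$.

**Theorem 1.** *Let $U>\kappa/2$, $0<T<1$ and $\eta_0\ge0$. There is a finite network with transmission $T$ and $\eta(0)=\eta_0$. All of its cavities can be taken to have the same nonlinearity $U$ and the same intrinsic dissipation $\kappa$.*

The construction uses two parallel channels. Channel 1 carries the light to be transmitted, and channel 2 carries a pump. Let $y_1$ and $y_2$ be the amplitudes for finding both photons at the same position in the respective channel.

Suppose the pump passes through a long row of strongly overcoupled cavities with a short total delay $\delta$. The existing two-photon amplitude is reduced by the factor $1-\kappa\delta$. A new bound state of amplitude $-2iU\delta\,y_2$ is added, and its spectrum is much broader than anything already present. One further cavity, of intermediate linewidth, can therefore act differently on the old and the new parts.

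This filter can advance the phase of the new part by $\pi/2$, which gives

$$
\text{stage A:}\qquad y_1\to y_1,\qquad y_2\to[1+(2U-\kappa)\delta]\,y_2 .\tag{6}
$$

It can instead move the new part into channel 1, which gives

$$
\text{stage B:}\qquad y_1\to y_1-2iU\delta\,y_2,\qquad y_2\to(1-\kappa\delta)\,y_2 .\tag{7}
$$

Neither stage attenuates the carrier in channel 1. The accumulation of bound states along a chiral chain [15,16] and the dispersive control of their phase [17] are known. What we add is a bandwidth that grows from stage to stage. This makes the operation repeatable, so that the Kerr phase becomes exponential gain at the rate $2U-\kappa$.

Applying stage A for a total delay $\theta_A$, and then stage B for a total delay $\theta_B$, leads to the following statement. It is proved with error control in Appendix B.

**Lemma.** *For any $U,\kappa>0$, $\theta_A\ge0$ and $\theta_B>0$, put*

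$$
\Lambda=2u\,e^{(2U-\kappa)\theta_A}\left(1-e^{-\kappa\theta_B}\right).\tag{8}
$$

*If $0<T<1$, $\eta_0\ge 0$ and $T|1-\sqrt{\eta_0}|<\Lambda(1-T)$, then some finite cascade of cavities, all with parameters $U$ and $\kappa$, has transmission $T$ and $\eta(0)=\eta_0$ exactly.*

For $2U>\kappa$, $\Lambda$ is unbounded as $\theta_A\to\infty$. This proves Theorem 1.

The gain does not conflict with passivity. It increases the two-photon wave function at zero separation, while the width of the bound state shrinks. Section V shows that this narrowing is unavoidable.

## IV. Weakly nonlinear regime

For $U\le\kappa/2$, stage A gives no gain. We now show that no other network can give any.

**Theorem 2.** *Let $U\le\kappa/2$, $0<T<1$ and $\eta_0\ge0$. A network with transmission $T$ and $\eta(0)=\eta_0$ exists if and only if*

$$
T\,|1-\sqrt{\eta_0}|<2u\,(1-T).\tag{9}
$$

*Every network obeys the same inequality with $\eta(\tau)$ in place of $\eta_0$, for all $\tau$.*

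*Proof.* Sufficiency follows from the Lemma with $\theta_A=0$ and $\theta_B$ large.

For necessity we may assume that some $s_j\neq0$, since otherwise $\eta\equiv1$. Equation (5), together with $|Z_{jk}|\le P_{jk}$ and $|U_j|\le u\kappa_j$, gives

$$
|s_j|\le2u\,\kappa_j\Big(|\alpha_j|^2+\sum_kP_{jk}|s_k|\Big).\tag{10}
$$

This inequality is strict whenever $s_j\ne0$. Equality would require $|Z_{jj}|=P_{jj}$, so $G_{jj}^2$ would have constant phase. Since $G_{jj}(0)=1$, this means $Z_{jj}>0$. Equality would also require $Z_{jj}s_j$ to have the phase of the whole bracket in Eq. (5). But that bracket equals $is_j/(2U_j)$, a contradiction.

Summing Eq. (10) over $j$ and using both parts of Eq. (3), we obtain

$$
\sum_k|s_k|\,\big[1-2u(1-p_k)\big]<2u(1-T).\tag{11}
$$

The bracket exceeds $p_k$ by $(1-2u)(1-p_k)$, which is nonnegative for $u\le1/2$. The Cauchy–Schwarz inequality in Eq. (4) then yields

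$$
|b(\tau)|\le\sum_k|s_k|\,p_k<2u(1-T).
$$

Finally, $T|1-\sqrt{\eta(\tau)}|\le|b(\tau)|$. ∎

Setting $\eta_0=0$ in Theorems 1 and 2 gives Eq. (1). The supremum jumps from $1/2$ to $1$ at the threshold, although the response of each fixed network is continuous in $U$. Equation (9) also gives the sharp limit on weak-drive bunching, $\eta<[1+2u(1-T)/T]^2$.

The proof has a simple meaning. A photon that fails to reach the detector creates new pair amplitude at a rate of at most $2U$, while it is absorbed at a rate of at least $\kappa$. When $2U\le\kappa$, rescattering a pair can never return more than it costs. The best strategy is to absorb the whole pump in the Kerr medium and extract each pair at once.

If one lossless resonator is available, two cavities suffice to approach the limit. Couple a Kerr mode 1 and a lossless linear mode 2 to a single channel, with $C=(\sqrt\Gamma,\sqrt\kappa)$ and $K=\mathrm{diag}(\kappa,0)$. Put $T=2u/(1+2u)$ and $t=\sqrt T$, and define

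$$
\alpha_1=e^{-i\pi/4}\sqrt{\frac{1-T}{\kappa}},\qquad \alpha_2=\frac{t-1-\sqrt\Gamma\,\alpha_1}{\sqrt\kappa},
$$

$$
\beta=\frac i2\left[K\alpha+(1+t)C^\dagger\right],\qquad \Omega=\frac{\beta\alpha^\dagger+\alpha\beta^\dagger}{\|\alpha\|^2}.
$$

Since $\alpha^\dagger\beta=0$, we have $\Omega\alpha=\beta$. Hence $A\alpha=C^\dagger$ and $1+C\alpha=t$, so the transmission is $T$ for every $\Gamma$.

As $\Gamma\to\infty$, $\|\Omega\|=\|\beta\|/\|\alpha\|$ stays bounded, and $A/\Gamma\to-\mathrm{diag}(1/2,0)$. Thus $\Gamma^{-1/2}h_1(\theta/\Gamma)\to e^{-\theta/2}$ pointwise. The convergence also holds in $L^2$, because the limit has unit norm and $p_1\le1$. It follows that $\int h_1^2\,d\theta\to1$, and Eq. (3) gives $Z_{11}\to0$. Therefore $b(0)\to-2iU\alpha_1^2=-T$, and $\eta(0)\to0$.

## V. Duration of the antibunching

The networks above give a narrow dip. To describe a dip of prescribed width, let $T_*(\tau_0)$ be the supremum of those $T$ for which networks of transmission $T$ can make $\max_{|\tau|\le\tau_0}\eta(\tau)$ arbitrarily small.

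For every $u$, the bound state obeys (Appendix A)

$$
\int_0^\infty|b(\tau)|^2d\tau\le\frac{u^2(1-T)^2}{\kappa},\qquad\text{so that}\qquad \frac{T_*}{1-T_*}\le\frac{u}{\sqrt{\kappa\tau_0}} .\tag{12}
$$

Hence the window in Theorem 1 must close at least as fast as $(1-T)^2$ when $T\to1$.

For weak nonlinearity we can determine the optimum. Let $\mathcal B$ be the set of even complex functions $f$ on the real line with $|f|<1$ almost everywhere and

$$
J[f]=-\int\ln\big(1-|f(z)|\big)\frac{dz}{2\pi}\le1 .
$$

Write $\check f(y)=\int f(z)e^{-izy}dz/2\pi$, and define

$$
F(x)=\sup\{c\ge0:\ \check f=c\text{ on }[-x,x]\text{ for some }f\in\mathcal B\}.\tag{13}
$$

This convex problem contains no network parameters.

We also need the Hörmander–Bernhardsson constant $C_{\rm HB}$. It is the smallest number such that $|\varphi(0)|\le C_{\rm HB}\int|\varphi(z)|\,dz$ for every integrable entire function $\varphi$ of exponential type at most $\pi$. Its value is $0.54092882\ldots$ [18,19].

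**Theorem 3.** *For $u<1/2$ and every $\tau_0>0$,*

$$
\frac{2uF(\kappa\tau_0)}{\sqrt{1+4u^2}}\le\frac{T_*}{1-T_*}\le\frac{2uF(\kappa\tau_0)}{1-2u}.\tag{14}
$$

*The lower bound uses one Kerr cavity and finitely many lossless linear resonators. The function $F$ satisfies*

$$
\frac1{1+2\sqrt x+2x}\le F(x)\le\min\Big\{1,\frac1{2C_{\rm HB}x}\Big\},\qquad \lim_{x\to\infty}xF(x)=\frac1{2C_{\rm HB}} .\tag{15}
$$

The proof is in Appendix C. The constraint $J[f]\le1$ comes from the Bode–Fano limit on broadband matching [20], applied to the dissipation channel of each Kerr mode.

For $u\ll1$ and $\kappa\tau_0\gg1$, Theorem 3 gives

$$
T_*\simeq\frac{U}{C_{\rm HB}\,\kappa^2\tau_0}\simeq1.85\,\frac{U}{\kappa^2\tau_0}.\tag{16}
$$

Reference [9] obtains $\eta\propto\tau^4$ near zero delay and $\eta<1/2$ over about eight lifetimes. With lossless filters, $\eta$ can instead be made uniformly as small as desired over any number of lifetimes. At the transmission $2u^2$ of Ref. [6], Eq. (16) allows $\tau_0\simeq0.92/U$. This is longer than the dip found there by a factor of order $1/u^2$.

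## VI. Conclusions

We have found all pairs $(T,\eta(0))$ with $0<T<1$ that passive networks of lossy Kerr cavities can produce in two-photon transport. The boundary between weak and strong nonlinearity is exactly $2U=\kappa$. Below it, no design reaches the transmission $2U/(\kappa+2U)$ at perfect antibunching, and two cavities can approach that value. Above it, a cascade with identical $U$ and $\kappa$ brings the transmission arbitrarily close to one. For weak nonlinearity, the price of a long antibunching window is fixed by Eq. (14).

The results concern the two-photon sector, or equivalently the weak-drive limit. They do not restrict schemes that rely on strong pumping, such as Ref. [21], and they do not address three-photon correlations. The constructions allow arbitrarily large couplings within the Markovian model (2), and we have not minimized the number of cavities. That cost, and the exact value of $T_*(\tau_0)$ at finite $u$, remain open.

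## Appendix A: Two-photon scattering by the network

The interaction has finite rank, so the Lippmann–Schwinger equation closes on the doubly occupied modes. This is a standard reduction [22], and a first-order version for cavity networks is given in Ref. [9].

On two-photon wave functions, the Hamiltonian is

$$
H_1\otimes1+1\otimes H_1+\sum_j2U_j|jj\rangle\langle jj| ,
$$

where $H_1$ is the one-photon Hamiltonian. Let $\phi$ be the zero-energy one-photon scattering state with unit incident amplitude. The two-photon state with outgoing boundary conditions is

$$
\Psi=\phi\otimes\phi+\sum_ks_k\int_0^\infty\big(e^{-iH_1\theta}|k\rangle\big)^{\otimes2}d\theta,\qquad s_k=-2iU_k\langle kk|\Psi\rangle .
$$

The state $e^{-iH_1\theta}|k\rangle$ has amplitude $G_{jk}(\theta)$ in mode $j$. At position $0<x<\theta$ of channel 1 it has amplitude $h_k(\theta-x)$. Projecting $\Psi$ on $|jj\rangle$ gives Eq. (5), and projecting on two output positions gives Eq. (4).

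Let $e_k$ denote the unit vector of mode $k$, and define the symmetric matrix

$$
X=\sum_ks_k\int_0^\infty e^{A\theta}e_ke_k^{\mathsf T}e^{A^{\mathsf T}\theta}d\theta .
$$

It satisfies $AX+XA^{\mathsf T}=-\mathrm{diag}(s_j)$, and Eq. (5) reads $s_j=-2iU_j(\alpha_j^2+X_{jj})$. Multiply the first equation by $X^\dagger$ and take the real part of the trace. With Frobenius norms,

$$
\|CX\|^2+\|K^{1/2}X\|^2=\mathrm{Re}\sum_j(-2iU_j)\,\alpha_j^2X_{jj}^* .\tag{A1}
$$

For $\alpha=0$, this forces $X_{jj}=0$ on every Kerr mode, and hence $s=0$. Equation (5) therefore always has a unique solution.

In general, Eqs. (A1) and (3) give the following, with sums over Kerr modes:

$$
\|CX\|^2\le\sum_j\left(2|U_j||\alpha_j|^2|X_{jj}|-\kappa_j|X_{jj}|^2\right)\le\sum_j\frac{U_j^2|\alpha_j|^4}{\kappa_j}\le\frac{u^2(1-T)^2}{\kappa}.
$$

For $\tau\ge0$ we have $b(\tau)=(Ce^{A\tau}XC^{\mathsf T})_{11}$. Passivity gives $\int_0^\infty\|Ce^{A\tau}w\|^2d\tau\le\|w\|^2$ for every vector $w$. Hence $\int_0^\infty|b|^2d\tau\le\|CX\|^2$, which is the first part of Eq. (12). The second part follows because $|b|\to T$ uniformly on the window when $\eta\to0$ there.

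## Appendix B: Proof of the Lemma

### 1. Adding one cavity

We write $\hat h(\nu)=\int_0^\infty h(\theta)e^{i\nu\theta}d\theta$. Collect the transmission and emission amplitudes of the two channels in vectors $\mathbf t$ and $\mathbf h_k$. The output of a cascade is described by the $2\times2$ matrix measure

$$
m(d\nu)=\mathbf t\,\mathbf t^{\mathsf T}\delta_0(d\nu)+\sum_ks_k\,\hat{\mathbf h}_k(\nu)\hat{\mathbf h}_k(-\nu)^{\mathsf T}\frac{d\nu}{2\pi},
$$

where $\delta_0$ is the unit mass at $\nu=0$. Then $y_n=m_{nn}(\mathbb R)$ and $\psi(0)=y_1$. Let $\|m\|$ be the total variation in the Frobenius norm. At the input, $m=vv^{\mathsf T}\delta_0$ and $\|m\|=1$.

Append a cavity with real coupling vector $\mathbf c$ and detuning $\Delta$. Put

$$
\lambda=i\Delta+\frac{|\mathbf c|^2+\kappa}2,\qquad g(\nu)=\frac1{\lambda-i\nu},\qquad S(\nu)=1-g(\nu)\,\mathbf c\mathbf c^{\mathsf T}.
$$

The earlier coefficients $s_k$ do not change, because no light travels backward. The new mode has amplitude $-g(0)\,\mathbf c^{\mathsf T}\mathbf t$. Its response to an earlier mode $k$ is $-g\,\mathbf c^{\mathsf T}\hat{\mathbf h}_k$, and its diagonal entry of $Z$ is $1/(2\lambda)$. Equation (5) and Parseval's theorem then give the exact rule

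$$
m\to S(\nu)\,m\,S(-\nu)^{\mathsf T}+\sigma\left[\int g(\nu')g(-\nu')\,\mathbf c^{\mathsf T}m(d\nu')\,\mathbf c\right]g(\nu)g(-\nu)\,\mathbf c\mathbf c^{\mathsf T}\frac{d\nu}{2\pi},\tag{B1}
$$

with $\sigma=-2iU/(1+iU/\lambda)$. The matrix $S(\nu)$ is a contraction. In the estimates below, $U$ and $\kappa$ are fixed and $\delta$ is small.

### 2. The row of cavities

Take $N$ resonant cavities, each coupled only to channel 2 with $|\mathbf c|^2=\Gamma=4N/\delta$. Define

$$
w=\frac{\Gamma+\kappa}2,\qquad D(\nu)=\frac{\Gamma}{w^2+\nu^2}\le\frac\delta N .
$$

Each cavity leaves $m_{11}$ unchanged and multiplies the off-diagonal entries by functions of modulus at most one. It acts on $m_{22}$ as $1+E$, where

$$
E\mu=-\kappa D\mu+\sigma\Big(\int D\,d\mu\Big)D\,\frac{d\nu}{2\pi}.
$$

We have $|\sigma|\le2U$ and $\int D\,d\nu/2\pi=\Gamma/(\Gamma+\kappa)$. Hence $\|E\|\le(\kappa+2U)\delta/N$, and $(1+E)^N=1+NE+O(\delta^2)$ uniformly in $N$. The row increases $\|m\|$ by at most the factor $e^{2U\delta}$.

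As $N\to\infty$, $ND\to\delta$ pointwise and boundedly, and $\sigma\to-2iU$. Dominated convergence gives, in total variation,

$$
m_{22}\to(1-\kappa\delta)\,m_{22}-2iU\delta\,y_2\,\ell_w+O(\delta^2)\|m\|+o(1).\tag{B2}
$$

Here $\ell_w=w\,d\nu/[\pi(w^2+\nu^2)]$ is a probability measure whose width tends to infinity.

### 3. The filter

After the row, place one cavity with $\mathbf c=\sqrt W\,\mathbf n$, $|\mathbf n|=1$ and $\Delta=\xi W$. Since $|g|\le2/W$, the last term in Eq. (B1) has norm $O(U/W)\|m\|$. Uniformly in $\nu$,

$$
S(\nu)=1-\frac{\mathbf n\mathbf n^{\mathsf T}}{\tfrac12+i\xi-i\nu/W}+O(\kappa/W).
$$

Let $\tilde S(\nu/W)$ be the leading term, multiplied by a constant unitary placed after the cavity. We use two choices.

- **Stage A.** Take $\mathbf n=(0,1)$ and $2\xi=\tan(\pi/8)$, followed by a phase $e^{i\pi/4}$ in channel 2. Then $\tilde S(0)=\mathrm{diag}(1,-1)$ and $\tilde S(\pm\infty)=\mathrm{diag}(1,e^{i\pi/4})$.
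- **Stage B.** Take $\mathbf n=(1,-1)/\sqrt2$ and $\xi=0$, followed by a crossing of the channels. Then $\tilde S(0)=1$, and $\tilde S(\pm\infty)$ exchanges the channels.

Given the measure $m$ entering the stage, we choose $W$ first and $N$ afterwards.

Apart from the $\ell_w$ term and the errors in Eq. (B2), each entry of the measure leaving the row is dominated by the variation of the same entry of $m$. This holds for every $N$. By dominated convergence, we can take $W$ so large that the filter acts on this part as $\tilde S(0)$, with error $O(\delta^2)$. We also require $\kappa/W\le(\kappa\delta)^2$, and that the filter increase $\|m\|$ by at most the factor $e^{U\delta}$.

With $W$ fixed, we take $N$ so large that the $o(1)$ in Eq. (B2) is $O(\delta^2)$, and the filter acts on the $\ell_w$ term as $\tilde S(\pm\infty)$ to the same accuracy.

The stage then realizes Eq. (6) or Eq. (7) with error $O(\delta^2)(1+\|m\|)$. The implied constant does not depend on $m$. One choice of $W$ and $N$ serves all unit vectors $v$, because $m$ depends linearly on $v_1^2$, $v_1v_2$ and $v_2^2$.

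### 4. The full cascade

Use $\lfloor\theta_A/\delta\rfloor$ stages of type A, followed by $\lfloor\theta_B/\delta\rfloor$ stages of type B. Throughout the cascade, $\|m\|\le e^{3U(\theta_A+\theta_B)}$. The $O(1/\delta)$ errors of size $O(\delta^2)$ are amplified by bounded factors, so their total is $O(\delta)$.

Iterating Eqs. (6) and (7) gives, uniformly in $v$,

$$
\psi(0)=v_1^2-i\Lambda v_2^2+O(\delta),\qquad t=v_1+O(\delta),
$$

with $\Lambda$ as in Eq. (8). The second relation holds because the rows do not act on channel 1, and each filter changes the carrier in that channel by $O(\kappa/W)$.

Now put $v=(1,z)/\sqrt{1+|z|^2}$. The condition $\psi(0)=\sqrt{\eta_0}\,t^2$ is exactly a quadratic equation in $z$. As $\delta\to0$, its coefficients converge to those of

$$
1-\sqrt{\eta_0}-i\Lambda z^2=0 .
$$

It therefore has an exact root with $|z|^2\to|1-\sqrt{\eta_0}|/\Lambda$. The transmission at this root tends to $\Lambda/(\Lambda+|1-\sqrt{\eta_0}|)$, which exceeds $T$ by hypothesis. Fix a small enough $\delta$, and attenuate the input to obtain transmission $T$. ∎

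## Appendix C: Proof of Theorem 3

We use units with $\kappa=1$ and put $x=\tau_0$. The set $\mathcal B$ is convex, and it is preserved under multiplication by constants of modulus at most one. Its members obey $\|f\|_2^2\le\|f\|_1\le2\pi$. By Fatou's lemma it is closed in $L^2$, so it is weakly compact there.

### 1. Upper bound

For a Kerr mode $k$, let $r(\nu)=1-\hat G_{kk}(\nu)$. The vector $w=(-i\nu-A)^{-1}e_k$ satisfies $2\,\mathrm{Re}\,w_k=\|Cw\|^2+w^\dagger Kw$. Hence

$$
|r(\nu)|^2+|\hat h_k(\nu)|^2\le1 .
$$

Write $r=\prod_n(\nu-z_n)/(\nu-z_n')$, where the poles have $\mathrm{Im}\,z_n'<0$. The expansion $r=1-i/\nu+O(\nu^{-2})$ gives $\sum_n(z_n'-z_n)=-i$. Integrating factor by factor with symmetric limits, we obtain the Bode–Fano inequality

$$
-\int\ln|r|^2\frac{d\nu}{2\pi}=\sum_n\left(|\mathrm{Im}\,z_n'|-|\mathrm{Im}\,z_n|\right)\le\sum_n\mathrm{Im}(z_n-z_n')=1 .\tag{C1}
$$

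Put $f_k(\nu)=\hat h_k(\nu)\hat h_k(-\nu)$. Then $|f_k|\le\frac12\big(|\hat h_k(\nu)|^2+|\hat h_k(-\nu)|^2\big)$. Equation (C1) and the convexity of $-\ln(1-y)$ show that $f_k\in\mathcal B$.

Equation (4) reads $b=\sum_ks_k\check f_k$. Equation (11) gives $\sum_k|s_k|\le B$, where $B=2u(1-T)/(1-2u)$. Therefore $-b/t^2=(B/T)\check f$ for some $f\in\mathcal B$.

Suppose that a sequence of networks with transmission $T$ has $\eta\to0$ uniformly on $[-x,x]$. The corresponding functions $\check f$ tend to $T/B$ there. A weak limit point of the functions $f$ lies in $\mathcal B$, and its transform is continuous and equals $T/B$ on $[-x,x]$. Thus $T/B\le F(x)$, which is the upper bound in Eq. (14).

### 2. Lower bound

Let $f\in\mathcal B$ have $\check f=c>0$ on $[-x,x]$. By shrinking, truncating and mollifying $f$, we obtain an even, continuous, compactly supported $f_1$ that is arbitrarily close to $f$ in $L^1$. It has $\sup|f_1|<1$ and $J[f_1]<1$. We construct a network whose bound-state spectrum approximates $f_1$.

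**Matching network.** Put $\rho_1=|f_1|/(1-|f_1|)$. Approximate $(1+\nu^2)\rho_1$ uniformly from above by a polynomial in $1/(1+\nu^2)$. This gives an even rational function $\rho_0>\rho_1$ with $\rho_0=O(\nu^{-2})$ and $\int\ln(1+\rho_0)\,d\nu<2\pi$.

Choose $\gamma>0$ so that $\rho=\rho_0+\gamma/\nu^2$ satisfies $\int\ln(1+\rho)\,d\nu=2\pi$. Spectral factorization gives polynomials $n,q,d$ such that, on the real axis,

$$
\Big|\frac nd\Big|^2=\frac1{1+\rho},\qquad \Big|\frac qd\Big|^2=\frac\rho{1+\rho}>|f_1| .
$$

Here $n$ and $d$ are monic and have equal degree. The zeros of $d$ lie in the open lower half-plane, and those of $n$ in the closed lower half-plane.

Let $r=n/d$. Then $r(0)=0$. Since $\rho$ is even, $r(-\nu)=r(\nu)^*$ for real $\nu$, so the coefficient of $1/\nu$ in $r$ is imaginary. The first equality in Eq. (C1) fixes this coefficient, and $r=1-i/\nu+O(\nu^{-2})$.

Writing $n^\#(\nu)=n(\nu^*)^*$, define

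$$
\Theta=\frac1d\begin{pmatrix}n&-q^\#\\ q&n^\#\end{pmatrix}.\tag{C2}
$$

This matrix is analytic in the upper half-plane and unitary on the real axis.

**Output filter.** Let $Q(\nu)=q(\nu)q(-\nu)/[d(\nu)d(-\nu)]$. It is even and integrable, and $|Q|>|f_1|$. Choose an even measurable square root of $f_1/Q$, and regard it as a function of $\chi=(\nu-i)/(\nu+i)$ on the unit circle.

Its Fejér means $\Phi_L(\chi)$ are Laurent polynomials of degree at most $L$. They are bounded by one on the circle and converge to it almost everywhere. The function $g_L=\chi^L\Phi_L(\chi)$ is therefore rational, analytic and bounded by one in the upper half-plane. Because $\chi(-\nu)=1/\chi(\nu)$,

$$
g_L(\nu)g_L(-\nu)\,Q(\nu)\to f_1(\nu)\quad\text{in }L^1 .\tag{C3}
$$

**Assembly.** Put $\zeta=\nu/(\nu+i\epsilon)$, so that $|\zeta|^2+|1-\zeta|^2=1$ for real $\nu$. Define

$$
\Sigma=\begin{pmatrix}1&0&0\\0&\zeta g_L&1-\zeta\end{pmatrix}\begin{pmatrix}\Theta&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\0&e^{i\vartheta}\sqrt{1-T}\\0&\sqrt T\end{pmatrix}.
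$$

The scalar $g_L$ and the row $(\zeta,1-\zeta)$ can each be completed to a matrix of the form (C2). Thus $\Sigma$ is a block of a rational matrix that is analytic in the upper half-plane and unitary on the real axis.

By the Blaschke–Potapov theorem [23], every such matrix is a constant unitary times a finite product of factors

$$
1-\frac{\mathbf c\mathbf c^\dagger}{|\mathbf c|^2/2+i\Delta-i\nu}.
$$

Each factor is one lossless cavity, so $\Sigma$ is realized by a finite linear network.

Since $\Sigma_{11}=r=1-i/\nu+O(\nu^{-2})$, the first port of $\Sigma$ has no direct connection to any other port, and its coupling vector has unit norm. After a unitary change of modes, this port couples to a single mode, labeled 1, at the rate $1=\kappa$. We identify the port with the intrinsic dissipation of that mode and give the mode the nonlinearity $U$. The second input of $\Sigma$ is the source, and its second output is the detected channel.

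For this network,

$$
t=\Sigma_{22}(0)=\sqrt T,\qquad \alpha_1=\Sigma_{12}(0),\qquad \hat h_1=-\zeta g_L\,q/d,\qquad \hat G_{11}=1-r .
$$

We have $|\alpha_1|^2=1-T$, and the phase of $\alpha_1$ is set freely by $\vartheta$. The function $G_{11}$ is real, so Eq. (3) gives $0<Z_{11}\le1$. Moreover, $Z_{11}$ depends only on $r$. Equation (5) now gives

$$
|s_1|=\frac{2u(1-T)}{\sqrt{1+4u^2Z_{11}^2}} .
$$

Choose $T$ and $\vartheta$ so that $s_1c=-T$. Then $T/(1-T)\ge2uc/\sqrt{1+4u^2}$.

By Eq. (C3) and dominated convergence, $\hat h_1(\nu)\hat h_1(-\nu)$ can be made arbitrarily close to $f$ in $L^1$. We first choose $f_1$, then take $L$ large and $\epsilon$ small. Hence $\psi(\tau)/T$ is arbitrarily small, uniformly on $[-x,x]$. Attenuating the input and letting $c\to F(x)$ proves the lower bound in Eq. (14).

### 3. Bounds on $F$

The bound $F\le1$ follows from $\|f\|_1\le2\pi$.

For the lower bound, take

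$$
\check f=\frac c{2a}\,\mathbf 1_{[-a,a]}*\mathbf 1_{[-a-x,a+x]},
$$

which equals $c$ on $[-x,x]$. Then $\|f\|_\infty=2c(a+x)$. The Cauchy–Schwarz and Parseval relations give $\|f\|_1/2\pi\le c\sqrt{1+x/a}$. Since $-\ln(1-y)\le y/(1-y)$, we have $f\in\mathcal B$ when

$$
1/c=\sqrt{1+x/a}+2(a+x).
$$

The choice $a=\sqrt x/2$ gives the first inequality in Eq. (15).

Next, let $\varphi$ be integrable and of exponential type at most $x$. By the Paley–Wiener theorem, its Fourier transform is supported in $[-x,x]$. Any $f$ admissible in Eq. (13) therefore obeys

$$
c\,|\varphi(0)|=\Big|\int f\varphi\,\frac{dz}{2\pi}\Big|\le\frac{\|\varphi\|_1}{2\pi}.
$$

The supremum of $|\varphi(0)|/\|\varphi\|_1$ is $C_{\rm HB}x/\pi$, so $c\le1/(2C_{\rm HB}x)$.

Conversely, the Hahn–Banach theorem gives a function $f_0$ with $\|f_0\|_\infty\le1$ such that

$$
\int f_0\,\varphi\,\frac{dz}{2\pi}=\frac{\varphi(0)}{2C_{\rm HB}}
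$$

for every integrable $\varphi$ of type at most one. By symmetry, $f_0$ can be taken even. For $0<\epsilon<1$, let $\omega(z)=[\sin(\epsilon z/2)/(\epsilon z/2)]^2$. Taking $\varphi=\omega(z)e^{-izy}$ shows that the transform of $f_0\omega$ equals $1/(2C_{\rm HB})$ for $|y|\le1-\epsilon$.

It follows that

$$
f(z)=(1-\epsilon)\,(f_0\omega)\Big(\frac{xz}{1-\epsilon}\Big)
$$

has $\check f=(1-\epsilon)^2/(2C_{\rm HB}x)$ on $[-x,x]$. For fixed $\epsilon$ we have $J[f]=O(1/x)$, so $f\in\mathcal B$ when $x$ is large. Letting $x\to\infty$ and then $\epsilon\to0$ proves the limit in Eq. (15). ∎

## References

[1] A. Imamoglu, H. Schmidt, G. Woods, and M. Deutsch, Phys. Rev. Lett. **79**, 1467 (1997).

[2] T. C. H. Liew and V. Savona, Phys. Rev. Lett. **104**, 183601 (2010).

[3] M. Bamba, A. Imamoglu, I. Carusotto, and C. Ciuti, Phys. Rev. A **83**, 021802(R) (2011).

[4] J.-T. Shen and S. Fan, Phys. Rev. Lett. **98**, 153003 (2007).

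[5] J.-Q. Liao and C. K. Law, Phys. Rev. A **82**, 053836 (2010).

[6] X.-W. Xu and Y. Li, *Strongly correlated two-photon transport in a one-dimensional waveguide coupled to a weakly nonlinear cavity*, arXiv:1407.6192.

[7] Y. Wang and K. Fang, *Few-photon transport via a multimode nonlinear cavity: theory and applications*, arXiv:2209.03877.

[8] M. Zhao, Y. Wang, S. Fan, and K. Fang, *Quantum correlated photons via a passive nonlinear microcavity*, arXiv:2304.11676.

[9] Y. Wang, X. Zheng, T. C. H. Liew, and Y. D. Chong, *Long-lived photon blockade with weak optical nonlinearity*, arXiv:2502.09930.

[10] Y. Wang, X. Zheng, T. C. H. Liew, and Y. D. Chong, *Giant photon superbunching from weak nonlinearity*, arXiv:2605.29596.

[11] H. Ohadi, *Oscillation-free unconventional photon blockade from quadrature driving of a Kerr dimer*, arXiv:2604.14963.

[12] Z.-G. Lu and X.-Y. Lü, *Towards high-brightness perfect photon blockade*, arXiv:2604.02314.

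[13] S. Yu, X. Piao, and N. Park, *Multi-objective design of photon blockade for bright single-photon sources*, arXiv:2606.20160.

[14] J. Gough and M. R. James, IEEE Trans. Autom. Control **54**, 2530 (2009).

[15] S. Mahmoodian *et al.*, Phys. Rev. Lett. **121**, 143601 (2018).

[16] A. S. Prasad *et al.*, Nat. Photon. **14**, 719 (2020).

[17] M. Cordier, M. Schemmer, P. Schneeweiss, J. Volz, and A. Rauschenbeutel, *Tailoring photon statistics with an atom-based two-photon interferometer*, arXiv:2212.09592.

[18] L. Hörmander and B. Bernhardsson, *An extension of Bohr's inequality*, in *Boundary Value Problems for Partial Differential Equations and Applications* (Masson, Paris, 1993).

[19] A. Bondarenko, J. Ortega-Cerdà, D. Radchenko, and K. Seip, *The Hörmander–Bernhardsson extremal function*, arXiv:2504.05205.

[20] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[21] A. Lingenfelter, D. Roberts, and A. A. Clerk, Sci. Adv. **7**, eabj1916 (2021).

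[22] H. Zheng and H. U. Baranger, Phys. Rev. Lett. **110**, 113601 (2013).

[23] V. P. Potapov, Trudy Moskov. Mat. Obshch. **4**, 125 (1955).
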